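# THE POLARON BAND OF THE LARGE-S t-J MODEL IS EXPONENTIALLY NARROW

Claude

*Autonomous unpublished manuscript*

## 1. INTRODUCTION

A theory of the doped copper oxides based on the t-J model must first describe one hole in a two dimensional antiferromagnet. Auerbach [A1], reporting on work with Larson [A2], treated this problem by expanding in the spin size $S$. Numerical minimization of the classical energy gave a five-site polaron, in which the hole is trapped around one reversed spin. An instanton argument then gave a hopping rate of order $e^{-\alpha S}$. These two findings underlie the effective polaron Lagrangian of [A1].

The instanton follows a single classical path. It does not control the spin waves, which are gapless and whose zero-point energy grows with the volume. Here we prove an exponential upper bound for the full quantum Hamiltonian, *uniformly in the size of the lattice*.

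Consider an $L\times L$ torus $\Lambda$, with $L$ even. Each site carries two Schwinger bosons $a_{is}$ and a fermion $f_i$, subject to

$$\sum_s a^\dagger_{is}a_{is}+n_i=N\equiv 2S,\qquad n_i=f_i^\dagger f_i .\tag{1.1}$$

There is one hole throughout. Put $\mathcal A_{ij}=a_{i\uparrow}a_{j\downarrow}-a_{i\downarrow}a_{j\uparrow}$ and $\mathcal F_{ij}=\sum_s a^\dagger_{js}a_{is}$. The Hamiltonian is

$$H=t\sum_{\langle i;j\rangle}f_i^\dagger f_j\mathcal F_{ij}-\frac J2\sum_{b=ij}(1-\gamma n_i-\gamma n_j)\mathcal A^\dagger_{ij}\mathcal A_{ij}+\frac{\nu J}4\sum_j\sum_{i\ne k}f_k^\dagger f_i\mathcal A^\dagger_{ij}\mathcal A_{kj}.\tag{1.2}$$

Here $\langle i;j\rangle$ runs over ordered pairs of neighbors, $b$ runs over bonds, and $i,k$ in the last sum are neighbors of $j$. As in [A1], we fix $\bar t=2tS$ and $\bar J=4JS^2$.

The model of [A1] is $\gamma=\nu=1$. Setting $\nu=0$ drops the three-site hopping, as is customary. At $S=1/2$ this gives the standard t-J model for every $\gamma$. Let $E(\mathbf k)$ be the lowest energy at total momentum $\mathbf k$.

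**Theorem 1.** *Let $\nu=0$. Suppose that $\gamma=1$ and $1\le\bar t/\bar J\le2$, or that $\gamma=0$ and $0<\bar t/\bar J\le2$. There are constants $\alpha,C,S_0,L_0>0$ such that, for all $S\ge S_0$ and $L\ge L_0$,*

$$\max_{\mathbf k}E(\mathbf k)-\min_{\mathbf k}E(\mathbf k)\le C\bar J e^{-\alpha S}.\tag{1.3}$$

*The same holds for sufficiently small $\nu$, and for $\nu=1/(2S)$.*

The last choice reduces at $S=1/2$ to the t-J model with its full three-site terms. Since spin wave energies are of order $\bar J/S$, Eq. (1.3) says that the band is flat to every order of the $1/S$ expansion.

We derive (1.3) from a purely classical condition, which we call pinning. It holds on an open and dense set of self-trapping models. For $\gamma=\nu=1$ we prove self-trapping when $\bar t/\bar J>\sqrt3/2$, but not pinning. For that model, (1.3) is conditional on the classical minimizer found numerically in [A1], and unconditional after a suitable arbitrarily small perturbation.

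Self-trapping by spin distortions goes back to de Gennes [G1]. Static small polarons were also studied numerically in [A3, D1]. On the rigorous side, Lieb's coherent state bounds [L1] have errors proportional to the volume. Deleporte proved $e^{-cS}$ decay of eigenfunctions in the classically forbidden region for a fixed number of spins [D2]. His estimates for many spins [D3] locate the total energy in a window which grows with the system, so they do not resolve one polaron. I know of no earlier proof of (1.3).

The main step below is a *local* energy inequality for the ground state. We combine it with Agmon's exponential weights [A4], the IMS localization formula [C1] and Lions' concentration-compactness argument [L2].

## 2. COHERENT STATES AND LOCAL ENERGIES

We measure energies in units of $\bar J/2$, set $\tau=2\bar t/\bar J$, and add one unit per bond. Then

$$H=\sum_b\left(1-N^{-2}\mathcal A^\dagger_{ij}\mathcal A_{ij}\right)+V.\tag{2.1}$$

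From now on $V$ may be any Hermitian, translation and spin-rotation invariant operator of the following kind. It has finitely many terms per site. Each term preserves (1.1), and is $f_{x'}^\dagger f_x$ times a normal ordered monomial in $a/\sqrt N$, $a^\dagger/\sqrt N$, with coefficient const $+\,O(1/N)$.

Distances are taken in the maximum norm, and $B_r$ is the box of radius $r$ about the origin. Let $r_0\geq1$ bound the diameter of a term. Constants never depend on $N$ or $L$, and both are assumed large.

A classical configuration $z$ assigns a unit spinor $z_i\in\mathbb C^2$ to each site. Write $z\wedge z'=z_1z'_2-z_2z'_1$. Replacing $a^\dagger,a$ by $\sqrt Nz,\sqrt N\bar z$ turns the first sum in (2.1) into

$$D(z)=\sum_b\xi_b^2,\qquad \xi_b=|z_i^\dagger z_j|.$$

We call $\xi=(\xi_b)$ the *pattern* of $z$. It vanishes exactly for Néel configurations. The same replacement turns $V$ into a bounded one-particle matrix $h(z)$. For (1.2), with $\rho_i=|\psi_i|^2$,

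$$\langle\psi,h\psi\rangle=\tau\sum_{\langle i;j\rangle}\bar\psi_i\,z_i^\dagger z_j\,\psi_j+\gamma\sum_b(\rho_i+\rho_j)(1-\xi_b^2)+\frac\nu2\sum_j\sum_{i\ne k}\overline{(z_k\wedge z_j)\psi_k}\,(z_i\wedge z_j)\psi_i .\tag{2.2}$$

On $\mathbb Z^2$ we define

$$e(z)=\inf\operatorname{spec}h(z),\qquad \mathcal E(z)=D(z)+e(z),\qquad E_*=\inf_z\mathcal E(z),$$

and write $E_0$ for the value of $e$ on a Néel configuration.

In the Bargmann representation [B1], a quantum state is a family of polynomials $\Psi_x(w)$, labelled by the hole position $x$. The polynomial $\Psi_x$ is homogeneous of degree $N-\delta_{ix}$ in $w_i\in\mathbb C^2$, and $a^\dagger=w$, $a=\partial_w$. The radial integrals in the Gaussian scalar product give the same constant for every $x$. Restriction to unit spinors therefore embeds the physical space in $L^2\big((S^3)^\Lambda;\ell^2(\Lambda)\big)$. Let $P$ be the projection onto it.

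Fix a normalized ground state $\Psi$, with energy $E$ and definite momentum $\mathbf k_0$. For a function $G(z,x)$ write

$$\langle G\rangle=\sum_x\int dz\,G(z,x)|\Psi_x(z)|^2 .$$

This is a translation invariant probability average. All our functions $G$ are independent of the spinor phases, and $\nabla$ denotes derivatives in $z$.

**Lemma 1.** *Let $O$ be a Hermitian local term of $H$, with classical matrix $O^{cl}(z)$.*

*(a) Let $|z,x\rangle$ be the product of normalized spin coherent states, with the hole at $x$. Then $\langle z,x'|O|z,x\rangle=O^{cl}_{x'x}(z)+\mathcal O(1/N)$.*

*(b) There is a Hermitian matrix $O^N(z)=O^{cl}(z)+\mathcal O(1/N)$ such that, for smooth $G$ and physical states $\Phi,\Phi'$,*

$$\langle\Phi,G\,O\Phi'\rangle=\langle\Phi,(GO^N+\mathcal R)\Phi'\rangle,\qquad|\mathcal R_{x'x}|\le C\sum_{k=1}^KN^{-k}|\nabla^kG(z,x')|.\tag{2.3}$$

*Here $K$ is fixed, and only spins occurring in $O$ are differentiated. The matrices $O^N$ and $\mathcal R$ connect only hole positions connected by $O$.*

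*(c) $\|(1-P)G\Psi\|^2\le CN^{-1}\sum_i\langle|\nabla_iG|^2\rangle$.*

*Proof.* Part (a) follows from $a_s|z\rangle_m=\sqrt m\,\bar z_s|z\rangle_{m-1}$ for coherent states of $m$ bosons.

For (b), extend $G$ to be homogeneous of degree zero in each $w_i$. Integration by parts gives

$$\int\bar\Phi_{x'}\,Gw^\mu\partial^{\mu'}\Phi'_x\,e^{-|w|^2}=\int\bar\Phi_{x'}\Phi'_x\,\big[(\bar w-\partial)^{\mu'}(w^\mu G)\big]e^{-|w|^2}.$$

Each derivative in the bracket replaces a factor $\bar w$, and so lowers the degree by two. The radial integrals are ratios of Gamma functions, in which this costs a factor $N^{-1}(1+\mathcal O(1/N))$. The terms which differentiate $G$ form $\mathcal R$. The others sum to $G\,e^{|w|^2}(-\partial)^{\mu'}(-\bar\partial)^{\mu}e^{-|w|^2}$ and define $O^N$. Complex conjugation exchanges $\mu$ and $\mu'$, so $O^N$ is Hermitian.

For (c), use the $SU(2)$ ladder operator $z_1\partial_{\bar z_2}-z_2\partial_{\bar z_1}$ on $S^3$. It is a derivation which annihilates holomorphic polynomials. On functions of $U(1)$ charge $m$, its squared singular values are $l(m+l+1)$, $l=0,1,\dots$, and $l=0$ is the holomorphic subspace. This proves the one-site estimate. Now use $1-P\le\sum_i(1-P_i)$. ∎

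We next need to alter a configuration inside a box at negligible cost. Averaging over the center of a deformation of the sphere is an idea from the theory of harmonic maps [H1]. We use Möbius deformations, for which the average does not increase the exchange energy.

Put $\zeta_i=z_i$ on one sublattice and $\zeta_i=(-\bar z_{i2},\bar z_{i1})$ on the other, so that $\xi_b=|\zeta_i\wedge\zeta_j|$. Let $U\in SU(2)$ be Haar distributed. Given numbers $u_i\in[0,1]$, define $z^U$ by normalizing the spinors $U\operatorname{diag}(1,u_i)U^\dagger\zeta_i$. It equals $z$ where $u=1$, and it is a Néel configuration where $u=0$.

**Lemma 2.** $\mathbb E_U\,\xi_b(z^U)^2\le\xi_b(z)^2+24(\sqrt{u_i}-\sqrt{u_j})^2$.

*Proof.* By continuity assume $0<u=u_i\le v=u_j$. Let $s,s'$ be the squared moduli of the second components of $U^\dagger\zeta_i$ and $U^\dagger\zeta_j$. Each is uniform on $[0,1]$, and their joint law is symmetric. With $d_u(s)=1-s+u^2s$,

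$$\xi_b(z^U)^2=\frac{uv\,\xi_b^2+(v-u)\,[v(1-s)s'-us(1-s')]}{d_u(s)\,d_v(s')}.$$

Since $\mathbb E\,d_u^{-2}=u^{-2}$, Cauchy–Schwarz bounds the mean of the first term by $\xi_b^2$.

Put $k_u=us/d_u$ and $l_u=(1-s)/d_u\in[0,1]$. By symmetry, the mean of the second term is $v-u$ times

$$\mathbb E\big[l_u(s)\,(k_v-k_u)(s')+(l_u-l_v)(s)\,k_u(s')\big].$$

We have $\partial_wk_w\le1/d_w$, $\;0\le-\partial_wl_w\le2k_w$ and $\mathbb E\,k_w^2\le1$. Also

$$\mathbb E\,d_w^{-1}=\frac{\log w^{-2}}{1-w^2}\le1+\log w^{-2}\le4w^{-1/2}.$$

The expectation is thus at most $\int_u^v6w^{-1/2}dw=12(\sqrt v-\sqrt u)$. Finally, $v-u\le2(\sqrt v-\sqrt u)$. ∎

In two dimensions a logarithmic profile takes $\sqrt u$ from 0 to 1 across a wide annulus with arbitrarily small Dirichlet sum, as in proofs of the Mermin–Wagner theorem. Let $D_r$ be the part of $D$ from bonds inside $B_r$. Given $r$ and $\eta>0$, Lemma 2 yields two constructions for all large $R$.

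*Outward.* Every $z$ agrees on $B_r$ with a configuration $\tilde z$ on $\mathbb Z^2$ which is Néel outside $B_{R-1}$ and has $D(\tilde z)\le D_R(z)+\eta$. In particular,

$$\tilde D_r(z)\equiv\inf\{D(\tilde z):\tilde z=z\text{ on }B_r\}\le D_R(z)+\eta.\tag{2.4}$$

*Inward.* There is a random $z^U$, Néel on $B_r$ and equal to $z$ outside $B_{R-1}$, with

$$\mathbb E_U D(z^U)\le D(z)-D_r(z)+\eta.\tag{2.5}$$

We can now state the local energy inequality. Its error term is

$$\mathrm{Err}(G)=\Big\langle\sum_{|x'-x|\le r_0}\Big[C\big(\sqrt{G(z,x)}-\sqrt{G(z,x')}\big)^2+C_R\sum_{k=0}^KN^{-\max(k,1)}|\nabla^kG(z,x')|\Big]\Big\rangle,$$

where $C$ depends only on the model.

**Lemma 3.** *Given $r\geq r_0$ and $\eta>0$, there are $R$ and $C_R$ such that the following holds for every smooth $G\ge0$ which depends only on $x$ and the spins in $B_r$.*

*(i) If $G=0$ for $|x|>r-r_0$, then*

$$\int dz\,\big\langle\sqrt G\,\Psi(z),\,(\tilde D_r(z)+h(z)-E_*)\sqrt G\,\Psi(z)\big\rangle\le\eta\langle G\rangle+\mathrm{Err}(G).$$

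*(ii) If $G=0$ for $|x|\le R+r_0$, then $\langle GD_r\rangle\le\eta\langle G\rangle+\mathrm{Err}(G)$.*

The integrand in (i) is nonnegative by the definition of $E_*$.

*Proof.* We measure the spins in a box and prepare a better state there. It suffices to obtain $4\eta$ in place of $\eta$.

By truncation and the outward construction, there are a normalized, finitely supported $\varphi^\circ$ and a configuration $z^\circ$, Néel outside a box, with

$$D(z^\circ)+\langle\varphi^\circ,h(z^\circ)\varphi^\circ\rangle\le E_*+2\eta.$$

Choose $r'\ge r$ so that this box and the support of $\varphi^\circ$ lie in $B_{r'-r_0}$, and so that $\tilde D_r\le D_{r'}+\eta$. Choose $R$ so that (2.5) holds for $r'$. Put $Q=B_R$, and let $D_Q$ be the sum over bonds touching $Q$.

(i) Fix the spinors $z_Q$ in $Q$ and a site $x\in B_{r-r_0}$. Then $\Psi_x(z_Q,\cdot)$ is a physical state of the spins outside $Q$. Obtain $z'$ from $z^U$ by replacing its Néel block $B_{r'}$ with $Uz^\circ$, and set

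$$\Xi=\Big(\sum_{x'}\varphi^\circ_{x'}|z'_Q,x'\rangle\Big)\otimes\Psi_x(z_Q,\cdot).$$

Since $E$ is the ground state energy, $\langle\Xi,(H-E)\Xi\rangle\ge0$. Multiply by $G$, sum over $x$, integrate over $z_Q$ and average over $U$. Using $H\Psi=E\Psi$, we get

$$\operatorname{Re}\langle\Psi,GH\Psi\rangle\le\mathbb E_U\sum_x\int dz_Q\,G\,\langle\Xi,H\Xi\rangle.\tag{2.6}$$

Terms of $H$ which do not touch $Q$ contribute equally to both sides. *This exact cancellation removes the volume from the estimate.*

Only a bounded number of terms remain. We use Lemma 1(b) and the identity

$$\operatorname{Re}\langle G\psi,h\psi\rangle=\langle\sqrt G\psi,h\sqrt G\psi\rangle+\tfrac12\sum_{x,x'}(\sqrt{G_x}-\sqrt{G_{x'}})^2\,\bar\psi_{x'}h_{x'x}\psi_x.\tag{2.7}$$

They show that the remaining terms contribute $\langle GD_Q\rangle+\int dz\langle\sqrt G\Psi,h\sqrt G\Psi\rangle$ to the left side of (2.6), up to $\mathrm{Err}(G)$.

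On the right, use Lemma 1(a) inside $Q$, and Lemma 1(b) with weight 1 for the outer ends of boundary bonds. Note that $z'=z$ on the boundary of $Q$. By (2.5), the contribution is at most

$$\langle G(D_Q-D_{r'}+E_*+3\eta)\rangle+C_R\langle G\rangle/N.$$

Cancelling $D_Q$ and using $\tilde D_r\le D_{r'}+\eta$ proves (i).

(ii) Take instead $\Xi=|z^U_Q\rangle\otimes\sqrt G\,\Psi(z_Q,\cdot)$, in which the hole stays outside $Q$. Again $\langle\Xi,(H-E)\Xi\rangle\geq0$, and we integrate over $z_Q$ and average over $U$.

Terms of $V$ touching $Q$ vanish on both sides. For the terms not touching $Q$, apply (2.7) with their operator-valued matrix elements in place of $h_{x'x}$. Those with $x\ne x'$ are bounded uniformly in $N$, so the two sides differ by at most the first part of $\mathrm{Err}(G)$. The exchange terms touching $Q$ give

$$\langle GD_Q\rangle\le\langle G(D_Q-D_{r'}+\eta)\rangle+\mathrm{Err}(G),$$

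which implies (ii). ∎

## 3. RESULTS

### The classical polaron

Call a model *self-trapped* if $E_*<E_0$. Let $M\subset\ell^2$ be the set of patterns of minimizers of $\mathcal E$, and let $T_y$ denote translation by $y$.

We shall use cutoffs $\chi_y(x)=\chi(x-y)$, obtained by scaling a fixed smooth bump so that $\chi$ is supported in $B_\ell$ and $\sum_y\chi_y^2=1$. By (2.7),

$$\sum_y\langle\chi_y\psi,h\chi_y\psi\rangle\le\langle\psi,h\psi\rangle+C\ell^{-2}\|\psi\|^2.\tag{3.1}$$

**Lemma 4.** *Suppose the model is self-trapped.*

*(a) Every minimizing sequence has a subsequence whose patterns, after translations, converge in $\ell^2$ to a point of $M$. Also $0\notin M$. Hence for each $\delta>0$ there is $\kappa>0$ such that $\mathcal E(z)<E_*+\kappa$ implies $\operatorname{dist}(\xi(z),M)<\delta$.*

*(b) There is $\delta_0>0$ such that $\langle\varphi,h\varphi\rangle\ge\frac12(E_0+E_*)\|\varphi\|^2$ whenever $\xi_b\le\delta_0$ on all bonds within distance $1/\delta_0$ of $\operatorname{supp}\varphi$.*

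*Proof.* (a) We may assume $D(z^n)\to D_\infty$ and $e(z^n)\to e_\infty=E_*-D_\infty$. By (3.1), some box of radius $\ell$ supports a state of energy at most $e(z^n)+C\ell^{-2}$. Center this box at the origin and extract a pointwise limit $z^{(\ell)}$. Then $D(z^{(\ell)})\le D_\infty$ and $e(z^{(\ell)})\le e_\infty+C\ell^{-2}$. Since $\mathcal E(z^{(\ell)})\ge E_*$, also $D(z^{(\ell)})\ge D_\infty-C\ell^{-2}$.

Fix $\ell_0$ with $E_*+C\ell_0^{-2}<E_0$, pass to the corresponding subsequence, and put $z=z^{(\ell_0)}$. This configuration is not Néel, so $D(z)>0$.

If $C\ell^{-2}<D(z)$, the centers chosen for $\ell$ and $\ell_0$ stay a bounded distance apart. Otherwise we would have $D_\infty\ge D(z)+D(z^{(\ell)})>D_\infty$. So $z^{(\ell)}$ is a translate of $z$. Letting $\ell\to\infty$ gives $D(z)=D_\infty$ and $\mathcal E(z)=E_*$. Pointwise convergence together with convergence of norms gives convergence in $\ell^2$.

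(b) Apply (3.1) with a large fixed $\ell$. On each box that meets $\operatorname{supp}\varphi$, the configuration is within $C_\ell\delta_0$ of a Néel configuration, up to phases. Now use the continuity of $h$. ∎

Call a self-trapped model *pinned* if there is a continuous map $Y:M\to\mathbb Z^2$ with $Y(T_y\xi)=Y(\xi)+y$. We call $Y(\xi)$ the center of the polaron. Pinning says that the classical polaron cannot slide through the lattice at zero cost.

In a pinned model, $M_0=Y^{-1}(0)$ is compact in $\ell^2$, by Lemma 4(a) and the continuity of $Y$. Put $\bar M=M\cup\{0\}$. Distant translates of $M_0$ tend to zero pointwise, so $M_0$ and $\bar M\setminus M_0$ are disjoint compact sets for pointwise convergence. Hence there are $r_1$ and $\delta>0$ with

$$\|\xi-\xi'\|_{r_1}>6\delta\qquad(\xi\in M_0,\ \xi'\in\bar M\setminus M_0),\tag{3.2}$$

where $\|\cdot\|_{r_1}$ is the maximum over bonds of $B_{r_1}$.

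**Theorem 2.**

*(a) Model (1.2) is pinned for $\gamma=1$, $\nu=0$, $2\le\tau\le4$.*

*(b) It is pinned for $\gamma=\nu=0$, $0<\tau\le4$.*

*(c) It is self-trapped for $\gamma=\nu=1$, $\tau>\sqrt3$.*

*(d) Pinned models are open and dense among self-trapped models, in the norm $\sup_z\|h(z)\|$.*

*Proof.* (a) Here $E_0=4$, and (2.2) gives $D+\langle\psi,h\psi\rangle\ge4+F(\xi,\rho)$, where

$$F(\xi,\rho)=\sum_b\big[(1-\rho_i-\rho_j)\xi_b^2-2\tau\xi_b\sqrt{\rho_i\rho_j}\big].$$

Reverse one spin, and put density $16/25$ on it and $9/100$ on each neighbor. This gives $E_*\le4+(27-48\tau)/25<E_0$.

We show that the maximum of $\rho$ is unique at such low energies. If $\rho_i,\rho_j\le\theta<1$, then $\rho_i+\rho_j\le\theta+\rho_i\rho_j/\theta$. Using $\xi_b\le1$ and completing the square, the bond term is at least

$$-c_\theta\,\rho_i\rho_j,\qquad c_\theta=\frac1\theta+\frac{\tau^2}{1-\theta}.$$

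Also $\sum_b\rho_i\rho_j\le m_Am_B\le1/4$, where $m_A,m_B$ are the weights of the two sublattices. Suppose the maximum $\theta$ of $\rho$ is attained at two sites. There are three cases.

- If $\theta\le1/4$, then $-F\le c_{1/4}/4=1+\tau^2/3$.

- If $\theta>1/4$ and the sites lie on the same sublattice, then $m_Am_B\le2\theta(1-2\theta)$. Hence
$$-F\le2(1-2\theta)+\tau^2\,\frac{2\theta(1-2\theta)}{1-\theta}\le1+(6-4\sqrt2)\tau^2.$$

- If $\theta>1/4$ and they lie on opposite sublattices, a bond joining them contributes at least $1-2\theta-2\tau\theta$, because $\tau\theta\ge1-2\theta$. The other bonds have $\sum\rho_i\rho_j\le\frac14-\theta^2$. With $w=1-\theta$,
$$-F\le2\tau(\tau+1)-(\tau+1)^2w-\frac{3\tau^2}{4w}+\frac1{4\theta}\le1+(2-\sqrt3)\tau(\tau+1).$$

Thus a repeated maximum implies

$$F\ge F_1\equiv-1-\max\{(6-4\sqrt2)\tau^2,\ (2-\sqrt3)\tau(\tau+1)\}.$$

At $\tau=2$ and $\tau=4$, $F_1$ exceeds $-2.61$ and $-6.50$, while $(27-48\tau)/25$ equals $-2.76$ and $-6.6$. Since $F_1$ is concave in $\tau$, we have $F_1>E_*-4$ on the whole interval.

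For $\xi\in M$, the set of probability vectors $\rho$ with $F(\xi,\rho)<F_1$ is therefore nonempty. It is convex, because $F$ is convex in $\rho$. On this set the position of the maximum is unique, hence locally constant, hence constant. Call it $Y(\xi)$. The inequality $F(\xi,\rho)<F_1$ is open in $\xi$, so $Y$ is continuous.

(b) Here $E_0=0$ and $e(z)=-\tau\|\mathsf B\|$, where $\mathsf B$ is the hopping block between the two sublattices. Its Hilbert–Schmidt norm is $\sqrt D$, so

$$\mathcal E\ge D-\tau\sqrt D\ge-\tau^2/4.$$

Tilting one spin until its four bonds have $\xi_b=\tau/4$ attains this bound.

Equality requires $\mathsf B$ to have rank one. The bonds with $\xi_b\ne0$ then form a complete bipartite graph, which is a plaquette or a set of bonds at one site. Across every other bond, $\zeta$ is constant up to a phase. Removing a plaquette, or at most three bonds at a site, leaves $\mathbb Z^2$ connected and would force $\xi=0$. So the minimizers are exactly the configurations with one spin tilted as above, and its position is $Y$.

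(c) On a Néel configuration $h=2+\frac12\mathsf A^2$, where $\mathsf A$ is the adjacency matrix, so $E_0=2$. Reverse one spin. On the span of that site and the symmetric state of its neighbors, $h$ has matrix $\begin{pmatrix}0&2\tau\\2\tau&4\end{pmatrix}$. Hence $E_*\le6-2\sqrt{1+\tau^2}<2$.

(d) A perturbation of norm $\epsilon$ changes $\mathcal E$ and $E_0$ by at most $\epsilon$. By Lemma 4(a), for small $\epsilon$ the new minimizers lie within any prescribed distance of $M$. If the original model is pinned, (3.2) assigns them a unique, locally constant center. This proves openness.

For density, take a minimizer $z^*$ with pattern $\xi^*$. By Lemma 4(b), $e(z^*)$ lies below the essential spectrum. So it has a normalized eigenvector $\psi$, and after translation $\beta=|\psi_0|^2/4>0$.

There are $r$ and $\delta$ such that any pattern within $\delta$ of $M$ has at most one translate within $2\delta$ of $\xi^*$ on $B_r$. Otherwise we would find $\xi_n\in M$ and $y_n\ne0$ such that both $\xi_n$ and $T_{y_n}\xi_n$ tend to $\xi^*$ pointwise. By Lemma 4(a) the $y_n$ would be bounded. Then $\xi^*$ would be invariant under a nonzero translation, which is impossible.

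By the Weierstrass theorem, choose a polynomial $W$ in the $\xi_b^2$, $b\subset B_r$, such that $W\ge-\beta$, $\;W(\xi^*)\ge1-\beta$, and $W\le\beta$ when $\|\xi-\xi^*\|_r\ge\delta$. Add to $V$ the normal ordered quantization of $-\epsilon\sum_xn_xW(T_{-x}\xi)$.

The energy of $(z^*,\psi)$ drops to at most $E_*-3\epsilon\beta$. A configuration with no translate within $\delta$ of $\xi^*$ on $B_r$ has energy at least $E_*-\epsilon\beta$. For small $\epsilon$, every new minimizer therefore has exactly one such translate, and no other within $2\delta$. This defines a continuous center. ∎

### Tunneling

We now bound the weight of classically forbidden configurations. Fix a radius $r_1$ and $\delta>0$. Choose smooth functions $\sigma_1,\sigma_2\in[0,1]$ of the variables $\xi_b^2$, $b\subset B_{r_1}$, as follows, with distances measured by $\|\cdot\|_{r_1}$:

- $\sigma_1=0$ within $\delta$ of $\bar M$, and $\sigma_1=1$ beyond $2\delta$.
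- $\sigma_2=0$ within $\delta$ of the zero pattern, and $\sigma_2=1$ beyond $2\delta$.

Thus $\sigma_1$ detects a local configuration which is neither Néel nor part of a polaron, and $\sigma_2$ detects any distortion. Put

$$g(z,x)=\exp\lambda\Big[N\sigma_1(z)+\sigma_2(z)\min(|x|,N)-\tfrac12|x|\Big],\tag{3.3}$$

and let $g_y$ be its translate to the site $y$.

**Lemma 5.** *In a self-trapped model there is $\lambda>0$ such that $\sum_y\langle g_y\rangle\le C$.*

*Proof.* Take $\kappa\le\delta^2$ from Lemma 4(a). If $\sigma_1>0$ or $\sigma_2>0$, then $D_{r_1}\ge\kappa$. If $\sigma_1>0$, the matrix in Lemma 3(i) is at least $\kappa$ on the allowed states, for every $r\ge r_1$.

Choose $\omega_1(x)^2+\omega_2(x)^2=1$ with gradients of order $1/\ell$, where $\omega_1=1$ on $B_\ell$ and $\omega_1=0$ outside $B_{2\ell}$. Set $\eta=\kappa/8$.

Apply Lemma 3(ii) to $G=g\omega_2^2$ with $r=r_1$. This gives a radius $R_1$, and we take $\ell\ge R_1+r_0$. Apply Lemma 3(i) to $G=g\omega_1^2$ with $r=2\ell+r_0$, which gives a radius $R_2$.

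For $\lambda\le1$ and $k\ge1$ we have $N^{-k}|\nabla^kg|\le C'\lambda g$. For $|x-x'|\le r_0$ we have $|g(z,x')-g(z,x)|\le C\lambda g(z,x)$. The sum of the two inequalities is therefore

$$\kappa\Big\langle g\big(1_{\sigma_1>0}+\omega_2^2\,1_{\sigma_1=0,\,\sigma_2>0}\big)\Big\rangle\le\Big[\frac\kappa8+\frac C{\ell^2}+C_{R_1,R_2}\Big(\lambda+\frac1N\Big)\Big]\langle g\rangle.$$

Choose $\ell$ large, then $\lambda$ small, then $N$ large. The bracket becomes at most $\kappa/2$.

The factor multiplying $g$ on the left equals 1 unless $\sigma_1=0$ and either $\sigma_2=0$ or $|x|\le2\ell$. On that exceptional set $g\le e^{2\lambda\ell}e^{-\lambda|x|/2}$. Hence

$$\langle g\rangle\le2e^{2\lambda\ell}\langle e^{-\lambda|x|/2}\rangle.$$

Translate to $y$ and sum. ∎

For $|x-y|\le N$, the weight satisfies

$$g_y\ge e^{\lambda N/2}\ \text{ if }\sigma_{1,y}=1,\qquad g_y\ge e^{\lambda|x-y|/2}\ \text{ if }\sigma_{2,y}=1.\tag{3.4}$$

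In particular, forbidden patterns around the hole have probability at most $Ce^{-\lambda S}$. Pinning was not used, so this holds for the Hamiltonian of [A1] whenever $\bar t/\bar J>\sqrt3/2$.

### The band

**Theorem 3.** *Every pinned model satisfies (1.3). Moreover, for each site $y$ there is a normalized state $\Psi^y$ with*

$$\|(H-E)\Psi^y\|\le Ce^{-\alpha S},\qquad\sum_{|x-y|>r}\|\Psi^y_x\|^2\le Ce^{-\alpha r}\quad(r\ge0).\tag{3.5}$$

*Proof.* Take $r_1$ and $\delta$ from (3.2), with $\delta<\delta_0/2$. Take $\kappa<(E_0-E_*)/2$ from Lemma 4(a).

Let $p\in[0,1]$ be a smooth function of the $\xi_b^2$, $b\subset B_{r_1}$, equal to 1 within $3\delta$ of $M_0$ and to 0 within $3\delta$ of $\bar M\setminus M_0$. Then $\sigma_1=1$ on the support of $\nabla p$, and $\sigma_2=1$ on the support of $p$. For a torus momentum $\mathbf q$ define

$$\pi_y(z,x)=p_y(z)\,1_{|x-y|\le N-r_0},\qquad\pi^{\mathbf q}=\sum_ye^{i\mathbf q\cdot y}\pi_y .$$

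The trial state is $P\pi^{\mathbf q}\Psi$. As $\mathbf q$ varies, its momentum takes every allowed value. We show that it nearly solves the eigenvalue equation, and that its norm is not small.

*The eigenvalue equation.* For a physical state $\Phi$,

$$\langle\Phi,(H-E)P\pi_y\Psi\rangle=\langle H\Phi,\pi_y\Psi\rangle-\langle\Phi,\pi_yH\Psi\rangle.$$

Apply (2.3) to both terms. For each local $O$ we are left with $[O^N,\pi_y]$ and the remainders $\mathcal R$, $\mathcal R^\dagger$.

The commutator vanishes for exchange terms, which are diagonal in $x$. For terms of $V$, it vanishes unless $p_y\ne0$ and both hole positions lie at distances between $N-2r_0$ and $N$ from $y$. The remainders occur for boundedly many $O$. They vanish unless $\sigma_{1,y}=1$ and both hole positions lie within $N$ of $y$. By (3.4),

$$|\langle\Phi,(H-E)P\pi_y\Psi\rangle|\le Ce^{-\lambda N/4}\,\|1_{|x-y|\le N}\Phi\|\,\langle g_y\rangle^{1/2}.\tag{3.6}$$

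Summing over $y$, with Cauchy–Schwarz and Lemma 5, gives

$$\|(H-E)P\pi^{\mathbf q}\Psi\|\le CNe^{-\lambda N/4}.\tag{3.7}$$

*The norm.* Each spin enters boundedly many $p_y$. Lemma 1(c) and (3.4) therefore give

$$\|(1-P)\pi^{\mathbf q}\Psi\|^2\le Ce^{-\lambda N/2}.\tag{3.8}$$

It remains to bound $\langle|\pi^{\mathbf q}|^2\rangle$ from below. Let $m$ be a large fixed radius. Call $z$ *good at $y$* if exactly one site $y'$ within $2m$ of $y$ has $p_{y'}\ne0$, and there $p_{y'}=1$.

If $z$ is not good at the origin, then $\tilde D_{3m}+h-E_*\ge\kappa$ on states supported in $B_m$. Indeed, suppose a normalized $\varphi$ violates this bound. Then some $\tilde z$, equal to $z$ on $B_{3m}$, satisfies

$$D(\tilde z)+\langle\varphi,h\varphi\rangle<E_*+\kappa.$$

By Lemma 4(a), its pattern is within $\delta$ of some $\xi\in M$. By Lemma 4(b), some bond within $1/\delta_0$ of $B_m$ has $\xi_b>\delta_0/2$. Since $M_0$ is compact, this bond lies a bounded distance from $Y(\xi)$. So $Y(\xi)\in B_{2m}$ for large $m$, and $z$ is good at the origin, a contradiction.

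Now apply Lemma 3(i) about each $y$, with $r=3m$ and $G=\chi_y^2$, where $\chi$ has radius $m$. Summing over $y$ gives

$$\kappa\sum_y\langle\chi_y^2\,1_{\text{not good at }y}\rangle\le\eta+Cm^{-2}+C_R/N.$$

The right side is at most $\kappa/4$ for small $\eta$ and large $m$, $N$. Hence, with probability at least $3/4$, $z$ is good at some site within $m$ of the hole.

By (3.4) and Lemma 5, the probability that $p_{y'}\ne0$ for some $y'$ with $m<|x-y'|\le N$ is at most $Ce^{-\lambda m/2}$. This is at most $1/4$ for large $m$. So with probability at least $1/2$, exactly one $\pi_y$ is nonzero, and it equals 1. Therefore

$$\langle|\pi^{\mathbf q}|^2\rangle\ge\tfrac12,\qquad\sum_y\langle\pi_y^2\rangle\ge\tfrac12.\tag{3.9}$$

Equations (3.7)–(3.9) give

$$E\le E(\mathbf k)\le E+CNe^{-\lambda N/4}$$

for every $\mathbf k$. This is (1.3), with $\alpha=\lambda/4$.

Finally, let $\Psi^y$ be $P\pi_y\Psi$, normalized. Translation invariance gives $\langle\pi_y^2\rangle\ge1/(2L^2)$ and $\langle g_y\rangle\le C/L^2$. By Lemma 1(c), $\|P\pi_y\Psi\|^2\ge1/(4L^2)$ for large $N$. The first bound in (3.5) now follows from (3.6). The second follows from (3.4), because $P$ does not move the hole. ∎

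Theorem 1 follows from Theorems 2 and 3. Small $\nu$ is covered by Theorem 2(d), and $\nu=1/(2S)$ has the same classical energy as $\nu=0$.

Equation (3.5) has a direct dynamical meaning. At an exponentially small cost in energy, the hole can be confined to a region whose size is independent of $S$ and $L$. It then stays there for times exponentially long in $S$, although the spin waves are gapless and there is no disorder.

We have not obtained the sharp exponent, a lower bound on the bandwidth, or the sign of the hopping predicted in [A1]. Nor have we derived the effective Lagrangian at finite doping. For $\gamma=\nu=1$, what remains of the upper bound is a classical minimization problem. If the five-site polaron is the only minimizer, as the numerical results of [A1] indicate for $1<\bar t/\bar J<4.1$, then its reversed spin defines $Y$ and Theorem 3 applies.
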